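\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\newcommand{\qcoh}{{\operatorname{\mathsf{--qcoh}}}}
\newcommand{\ct}{\mathsf{cot}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vC}{\check{\mathcal C}}
\newcommand{\vH}{\check{\mathcal H}}
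\newcommand{\sD}{\mathsf D}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Flat sheaves as directed colimits of sheaves of finite rank]
{Flat quasi-coherent sheaves as directed colimits of sheaves of finite
rank, and the range of cotorsion periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove a Govorov--Lazard theorem with finite building blocks on every
quasi-compact semi-separated scheme, with no assumption about vector
bundles.
 A quasi-coherent sheaf is flat if and only if it is a directed colimit
of sheaves having finite coresolutions by finite sums of direct images of
the structure sheaves of affine open subschemes.
 These sheaves have finite rank and are given by finitely many matrices.
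 We also prove a Govorov--Lazard theorem with a bound on the rank.
 Over a commutative Noetherian ring of dimension~$d$, a flat module of
rank at most~$r$ is a directed colimit of free modules of the fixed rank
$r+d+(r-1)\lfloor d/2\rfloor$.
 The same holds with vector bundles on quasi-projective schemes over
an infinite field.
 No bound of the Forster--Serre type $r+c(d)$ is possible.
 Finally, a quasi-compact quasi-separated scheme satisfies cotorsion
periodicity if and only if it is semi-separated.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

 Flat modules are exactly the directed colimits of finitely generated
free modules.
 This is the theorem of Govorov and Lazard~\cite{Gov,Laz}, and its use
lies in reducing questions about flatness to questions about finite
matrices.

 On a scheme, the obvious replacements for free modules are vector
bundles.
 Crawley-Boevey~\cite[Theorem~5.4]{CB} showed that they suffice on
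nonsingular curves and surfaces; see~\cite[Proposition~2.4.4]{Br} for
another special case.
 On a general scheme one runs into the problem of the resolution
property~\cite{To}, that is, of the existence of enough vector bundles.
 The general results in the literature therefore give up finiteness.
 After earlier work of Estrada, Guil Asensio, and
Odaba\c s\i~\cite{EGO}, Positselski and
\v S\v tov\'\i\v cek~\cite[Theorem~3.5]{PS} proved that the flat sheaves
on a quasi-compact quasi-separated scheme are the directed colimits of
\emph{locally countably presentable} flat sheaves.
 For an affine scheme, this is weaker than the classical theorem.

 Our first result is that finiteness need not be given up.
 Let $X=U_1\cup\dots\cup U_n$ be an affine open covering of
a semi-separated scheme, and let $j_I\colon U_I\rarrow X$ be
the inclusions of the intersections of the~$U_\alpha$.
 We call a quasi-coherent sheaf $\cG$ \emph{\v Cech-free} if there is
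an exact sequence
$$
 0\rarrow\cG\rarrow\cE^0\rarrow\dotsb\rarrow\cE^{n-1}\rarrow0
$$
in which every $\cE^p$ is a \emph{finite} direct sum of sheaves
$j_{I*}\cO_{U_I}$.
 Such a sheaf is flat, and it is a vector bundle of finite rank on each
stratum cut out by the covering.
 Theorem~\ref{main-thm} says that \emph{a quasi-coherent sheaf on $X$ is
flat if and only if it is a directed colimit of \v Cech-free sheaves}.
 For $n=1$, this is precisely the theorem of Govorov and Lazard.
 Moreover, every quasi-coherent sheaf of finite type is a quotient of
a \v Cech-free one.
 So the resolution property, with flat sheaves of finite rank in place of
vector bundles, is equivalent to semi-separatedness.
 Here the \emph{rank} of a flat sheaf is the supremum of the dimensions
of its fibers.

 Our second result concerns the size of the building blocks, and it
appears to be new even for modules.
 The classical theorem gives no control over the ranks of the free
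modules involved.
 Put
\begin{equation} \label{bound}
 b(r,d)=r+d+(r-1)\lfloor d/2\rfloor, \qquad r\ge1, \ d\ge0.
\end{equation}
 Theorem~\ref{rank-thm} says that \emph{over a commutative Noetherian
ring of dimension at most~$d$, every flat module of rank at most~$r$ is
a directed colimit of free modules of rank $b(r,d)$}.
 The same is true, with vector bundles of rank $b(r,d)$, on
a $d$-dimensional quasi-projective scheme over an infinite field.

 For finitely generated flat modules, Forster's theorem~\cite{Fo} gives
the bound $r+d$, and one might expect this bound to persist.
 It does not.
 In Theorem~\ref{lower-thm} we construct a two-dimensional algebra of
finite type and a flat module of rank~$r$ over it which requires free
modules of rank at least~$2r$.
 Thus $b(r,d)$ is optimal for $r=1$ and for $d\le1$, and is optimal up
to~$1$ for $d=2$.
 We have not determined the optimal value in general.
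 Nor do we obtain a uniform bound on the ranks in
Theorem~\ref{main-thm}.

 Our third result determines the range of \emph{cotorsion periodicity}.
 Bazzoni, Cort\'es-Izurdiaga, and Estrada~\cite{BCE} proved that acyclic
complexes of cotorsion modules have cotorsion cocycles.
 The version for quasi-compact semi-separated schemes is the main
application in~\cite[Section~10]{PS}; see also~\cite{CET}.
 We show in Theorem~\ref{periodicity-thm} that it \emph{fails on every
quasi-compact quasi-separated scheme that is not semi-separated}, and so
does the description of the derived category by cotorsion sheaves.
 The closest earlier result is the theorem of Sl\'avik and
\v S\v tov\'\i\v cek~\cite[Theorem~2.2]{SS} that such a scheme does not
have enough flat sheaves.

 The proofs go as follows.
 For the first theorem, we drop quasi-coherence and view a flat sheaf as
a finite diagram of flat modules.
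 We approximate it by diagrams of free modules and return to sheaves by
totalizing a \v Cech complex.
 The use of \v Cech complexes to build flat resolutions goes back at least
to~\cite[Proposition~1.1]{AJL}; cf.~\cite[Lemma~A.1]{EP}.
 For the second theorem, we study the subsheaves $\cL\subset\cE$ for which
a given section of $\cE\ot\cF$ lies in $\cL\ot\cF$.
 Flatness lets us construct such a subsheaf two dimensions at a time, at
a cost of $r+1$ generators per step.
 For the third theorem, we find an idempotent in a fiber of the relative
affine hull of an open immersion, and turn it into a nonzero $\Ext$ class.

 Sections~\ref{prelim-secn}--\ref{main-secn} contain the first theorem,
Sections~\ref{carriers-secn}--\ref{lower-secn} the second one, and
Section~\ref{periodicity-secn} the third one.

\section{Preliminaries on Diagrams and \v Cech Complexes}
\label{prelim-secn}

 All rings are commutative and all sheaves are quasi-coherent.
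 Vector bundles have finite rank.
 We write $\cM(x)=\cM_x\ot\kappa(x)$ for the fiber of a sheaf at a point.
 A locally finitely presentable sheaf is called simply \emph{finitely
presentable}.
 On a quasi-compact quasi-separated scheme $X$, these are the finitely
presentable objects of the category $X\qcoh$, and every sheaf is their
directed colimit~\cite[Tag~01PJ]{SP}, \cite[Remark~4.6]{PS}.

\begin{lem} \label{colimit-lem}
 Let $X$ be a quasi-compact quasi-separated scheme, $\mathsf G$ a class
of sheaves on $X$, and $\cF$ a sheaf.
 Assume that every morphism $\cN\rarrow\cF$ from a finitely presentable
sheaf factorizes as $\cN\rarrow\cG\rarrow\cN'\rarrow\cF$ with
$\cG\in\mathsf G$ and $\cN'$ finitely presentable.
 Then $\cF$ is a directed colimit of sheaves from\/~$\mathsf G$.
\end{lem}

\begin{proof}
 Write $\cF=\varinjlim_{a\in\Lambda}\cN_a$ with $\cN_a$ finitely
presentable and $\Lambda$ a directed poset without a maximal element.
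 By the assumption and finite presentability, for every~$a$ we can choose
$a'>a$ and a factorization $\cN_a\rarrow\cG_a\rarrow\cN_{a'}$ of
the transition morphism, with $\cG_a\in\mathsf G$.
 Write $a\prec c$ if $a'\le c$.
 This is a directed strict order on~$\Lambda$, and the compositions
$\cG_a\rarrow\cN_{a'}\rarrow\cN_c\rarrow\cG_c$ form a directed diagram.
 Over an affine open subscheme, every section of $\cF$ comes from
some~$\cG_a$.
 A section of $\cG_a$ that vanishes in $\cF$ vanishes in $\cN_c$ for
some $c\ge a'$, hence in~$\cG_c$.
 So $\varinjlim\cG_a=\cF$.
\end{proof}

 Now let $X=\bigcup_{\alpha=1}^nU_\alpha$ be an affine open covering of
a semi-separated scheme.
 For a nonempty subset $I\subset\{1,\dots,n\}$, the scheme
$U_I=\bigcap_{\alpha\in I}U_\alpha$ is affine, and so is the morphism
$j_I\colon U_I\rarrow X$.
 We identify sheaves on affine schemes with modules.

 A \emph{diagram} $M$ is a collection of $\cO(U_I)$-modules $M_I$ with
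transitive $\cO(U_I)$-linear maps $M_I\rarrow M_J$ for $I\subset J$.
 Diagrams form an abelian category.
 The rule $M_I=\cM(U_I)$ is an exact, fully faithful functor from sheaves
to diagrams, and it preserves directed colimits.
 We call a diagram \emph{free} if all its components are finitely
generated free modules; nothing is required of the maps between them.

 For example, let $P(I)_J=\cO(U_J)$ for $J\supset I$ and $P(I)_J=0$
otherwise.
 Then $P(I)$ is free and $\Hom(P(I),M)=M_I$.
 Hence any diagram with finitely generated components is a quotient of
a free one.

 To a diagram $M$ we assign its \v Cech complex of sheaves
$\vC^\bullet(M)$, with
$$
 \vC^p(M)=\bigoplus\nolimits_{|I|=p+1}j_{I*}M_I, \qquad 0\le p\le n-1.
$$
 The functors $\vC^p$ are exact.
 Let $\vH^0(M)$ be the kernel of the first differential.
 For a sheaf $\cM$, the complex $\vC^\bullet(\cM)$ is a coresolution of
$\vH^0(\cM)=\cM$ \cite[Lemma~6.2]{PS}.

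 A finite direct sum of sheaves $j_{I*}\cO_{U_I}$ is called
\emph{elementary}.
 A sheaf $\cG$ is \emph{\v Cech-free} (for the chosen covering) if there
is an exact sequence
\begin{equation} \label{cech-free}
 0\rarrow\cG\rarrow\cE^0\rarrow\dotsb\rarrow\cE^{n-1}\rarrow0
\end{equation}
with elementary sheaves~$\cE^p$.

\begin{lem} \label{cech-free-lem}
 Let $\cG$ be a \v Cech-free sheaf on~$X$. \par
\textup{(a)} The sheaf $\cG$ is flat.
 Its inverse image under an affine morphism is \v Cech-free for
the induced covering. \par
\textup{(b)} The restriction of $\cG$ to each of the reduced locally
closed subschemes $X_I=U_I\setminus\bigcup_{\alpha\notin I}U_\alpha$ is
a vector bundle.
 In particular, $\cG$ has finite rank. \par
\textup{(c)} The projective dimension of $\cG$ in $X\qcoh$ is at
most~$n$.
\end{lem}

\begin{proof}
 Elementary sheaves are flat.
 So, by descending induction, all the sheaves of cocycles
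in~\eqref{cech-free} are flat, and the sequence stays exact after any
inverse image.
 Direct images under affine morphisms commute with base change.
 This proves~(a).
 It also proves~(b), because the restriction of $j_{J*}\cO_{U_J}$ to
$X_I$ is the structure sheaf if $J\subset I$, and zero otherwise.

 For an affine open $V\subset X$, the $\cO(V)$-module $\cO(U_I\cap V)$
is flat and countably presentable.
 So it has projective dimension at most~$1$ \cite[Corollary~2.23]{GT}.
 Modules of projective dimension at most~$1$ are closed under kernels of
epimorphisms, so $\cG(V)$ is one of them.
 Now (c) follows from~\cite[Theorem~6.3(b)]{PS}, which bounds the global
projective dimension by the local one plus $n-1$.
\end{proof}

\section{Flat Sheaves as Directed Colimits of \v Cech-Free Sheaves}
\label{main-secn}

 We keep the semi-separated scheme $X$ and its finite covering.
 The first lemma is an instance of the usual levelwise approximation of
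finite diagrams without loops; cf.~\cite[Appendix, \S\,3]{AM}.

\begin{lem} \label{diagram-lem}
 Let $N$ be a diagram with finitely presentable components and $F$
a diagram with flat components.
 Then any morphism $N\rarrow F$ factorizes through a free diagram.
\end{lem}

\begin{proof}
 We make the components free one at a time, in the order of
increasing~$|I|$.
 By the Govorov--Lazard theorem, the map $N_I\rarrow F_I$ factorizes
through a finitely generated free module~$P$.
 For $J\supset I$, let $N'_J$ be the pushout of
$$
 N_J\longleftarrow\cO(U_J)\ot_{\cO(U_I)}N_I\rarrow
 \cO(U_J)\ot_{\cO(U_I)}P.
$$
 For all other $J$, put $N'_J=N_J$.
 We get a factorization $N\rarrow N'\rarrow F$ through a diagram with
finitely presentable components and $N'_I=P$.
 The subsets treated earlier do not contain $I$, so their components are
unchanged.
\end{proof}

\begin{prop} \label{totalization-prop}
 Let $\cN\rarrow\cM$ be a morphism of finitely presentable sheaves which,
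as a morphism of diagrams, factorizes through a free diagram~$P$.
 Then it factorizes as $\cN\rarrow\cG\rarrow\cM$, where $\cG$ is
\v Cech-free and $\cG\rarrow\cM$ is an epimorphism.
\end{prop}

\begin{proof}
 Assume first that $X$ is Noetherian.
 Adding a free summand to $P$, we can make $P\rarrow\cM$ an epimorphism.
 Kernels of morphisms of diagrams with finitely generated components
have finitely generated components.
 So there is a resolution
$$
 \dotsb\rarrow P_2\rarrow P_1\rarrow P_0=P\rarrow\cM\rarrow0
$$
by free diagrams.
 Let $\cT^\bullet$ be the total complex of $\vC^\bullet(P_\bullet)$.
 Its terms $\cT^m=\bigoplus_{p-q=m}\vC^p(P_q)$ are elementary, and
$\cT^m=0$ for $m\ge n$.

 For each of the finitely many values of~$p$, the complex
$\vC^p(P_\bullet)$ is a resolution of $\vC^p(\cM)$.
 Hence $\cT^\bullet\rarrow\vC^\bullet(\cM)$ is a quasi-isomorphism, and
the only cohomology sheaf of $\cT^\bullet$ is $\cM$, in degree~$0$.
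 Therefore $\cG=\ker(\cT^0\to\cT^1)$ is \v Cech-free and maps onto~$\cM$.
 The subsheaf $\vH^0(P_0)\subset\vC^0(P_0)\subset\cT^0$ consists of
cocycles.
 The required factorization is
$$
 \cN=\vH^0(\cN)\rarrow\vH^0(P_0)\rarrow\cG\rarrow\vH^0(\cM)=\cM.
$$

 In general, $X$ is a directed limit of schemes $X_\lambda$ of finite type
over $\mathbb Z$ with affine transition morphisms~\cite[Tag~01ZA]{SP}.
 For large~$\lambda$, the covering of $X$ is induced from an affine open
covering of $X_\lambda$ with affine
intersections~\cite[Tags~01Z4 and~01Z6]{SP}.
 Such an $X_\lambda$ is semi-separated.
 The sheaves $\cN$ and $\cM$ descend to some~$X_\lambda$
\cite[Tag~01ZR]{SP}.
 So do the diagram $P$ and the morphisms $\cN\rarrow P\rarrow\cM$, since
they amount to finitely many maps of finitely presentable modules subject
to finitely many equations.
 Apply the Noetherian case on $X_\lambda$ and take the inverse image,
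using Lemma~\ref{cech-free-lem}(a).
\end{proof}

 Here is our first main result.

\begin{thm} \label{main-thm}
 Let $X$ be a quasi-compact semi-separated scheme with a fixed finite
affine open covering. \par
\textup{(a)} A quasi-coherent sheaf on $X$ is flat if and only if it is
a directed colimit of \v Cech-free sheaves. \par
\textup{(b)} Every quasi-coherent sheaf of finite type on $X$ is
a quotient of a \v Cech-free sheaf.
\end{thm}

\begin{proof}
 Part~(a): directed colimits of \v Cech-free sheaves are flat by
Lemma~\ref{cech-free-lem}(a).
 Conversely, let $\cF=\varinjlim\cN_a$ be flat, with $\cN_a$ finitely
presentable, and let $\cN\rarrow\cF$ be a morphism from a finitely
presentable sheaf.
 By Lemma~\ref{diagram-lem}, it factorizes through a free diagram~$P$.
 The functor $\Hom(P,{-})$ on diagrams preserves directed colimits,
since a morphism out of $P$ is given by finitely many elements subject to
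finitely many equations.
 So $P\rarrow\cF$ factorizes through some~$\cN_a$.
 Proposition~\ref{totalization-prop}, applied to
$\cN\rarrow P\rarrow\cN_a$, gives a factorization
$\cN\rarrow\cG\rarrow\cN_a\rarrow\cF$ with $\cG$ \v Cech-free.
 We conclude by Lemma~\ref{colimit-lem}.

 Part~(b): a sheaf of finite type is a quotient of a finitely presentable
sheaf~$\cM$.
 Apply Proposition~\ref{totalization-prop} to the morphism
$0\rarrow\cM$.
\end{proof}

 The differentials of $\cT^\bullet$ are built from restriction maps and
matrices over the rings $\cO(U_I)$.
 So each sheaf $\cG$ used in the proof is determined by finitely many
regular functions, and is the inverse image of a flat sheaf on a scheme
of finite type over~$\mathbb Z$.
 By Lemma~\ref{cech-free-lem}(c), the theorem also recovers
the presentation of flat sheaves as directed colimits of flat sheaves of
finite projective dimension, on which~\cite[Theorem~10.2]{PS} rests.

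\begin{cor}
 A quasi-compact quasi-separated scheme is semi-separated if and only if
every quasi-coherent sheaf of finite type on it is a quotient of a flat
sheaf of finite rank.
\end{cor}

\begin{proof}
 The ``only if'' part is Theorem~\ref{main-thm}(b).
 Conversely, the condition implies that every sheaf is a quotient of
a flat one.
 This forces semi-separatedness by~\cite[Theorem~2.2]{SS}.
\end{proof}

\begin{rem}
 Without semi-separatedness, a flat sheaf need not be a directed colimit
of flat sheaves of finite rank.
 Let $S=k[s,t]$, let $p\ne q$ be rational points of the plane, and put
$B=\{f\in S\mid f(p)=f(q)\}$.
 Let $y\in Y=\Spec B$ be the image of $p$ and~$q$.
 Glue two copies of $Y$ along
$W=Y\setminus\{y\}=\mathbb A^2\setminus\{p,q\}$ to obtain a scheme~$X$.

 We have $\cO(W)=S$, so $\Gamma(W,M)=S\ot_BM$ for any flat
$B$-module~$M$.
 Given a flat sheaf $\cF$ on $X$, each copy of $Y$ therefore identifies
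the fibers of the $S$-module $\cF(W)$ at $p$ and at~$q$.
 The ratio of the two identifications is an automorphism of the fiber of
$\cF$ at the first copy of~$y$.
 This construction is functorial and preserves directed colimits.

 Every vector space $V$ with an automorphism~$\sigma$ arises in this way.
 Indeed, the $B$-module
$M_\sigma=\{f\in S\ot_kV\mid f(q)=\sigma f(p)\}$ is projective, with
$S\ot_BM_\sigma=S\ot_kV$ \cite[Theorems~2.1 and~2.3]{Mil}, and one can
glue $M_\sigma$ to~$M_{\mathrm{id}}$.
 Take $V=k[z,z^{-1}]$, with $\sigma$ the multiplication by~$z$.
 It has no nonzero finite-dimensional invariant subspaces.
 So the resulting sheaf is not a directed colimit of flat sheaves of
finite rank.
\end{rem}

\section{Carriers of Sections}
\label{carriers-secn}

 In this section, $X$ is a Noetherian scheme of finite dimension with
an ample line bundle~$\cA$.
 If $X$ is affine, we take $\cA=\cO_X$.
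 We write $\dim x$ for the dimension of the closure of a point~$x$.
 For a coherent sheaf $\cE$, put $\mu_x(\cE)=\dim_{\kappa(x)}\cE(x)$.
 This function of~$x$ is bounded and upper semicontinuous.

 Let $\cF$ be a flat sheaf, $\cE$ a coherent sheaf, and
$u\in\Gamma(X,\cE\ot\cF)$.
 We say that a coherent subsheaf $\cL\subset\cE$ \emph{carries}~$u$ if
$u$~vanishes in $(\cE/\cL)\ot\cF$.
 Equivalently, $u$~is a section of the subsheaf $\cL\ot\cF$.
 By flatness, a finite intersection of carriers is a carrier.
 Our goal is to find carriers with few local generators.

\begin{lem} \label{local-lem}
 Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension at
most\/~$1$, let $F$ be a flat $R$-module of rank at most~$r$, and let $E$
be a finitely generated $R$-module.
 Then any element $u\in E\ot_RF$ is carried by a submodule with
$r$~generators.
\end{lem}

\begin{proof}
 Lift a basis of $F/\mathfrak mF$ to a map $R^s\rarrow F$.
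 By the Govorov--Lazard theorem, it is a directed colimit of maps from
$R^s$ to finitely generated free modules.
 These maps are injective modulo~$\mathfrak m$, hence split injective.
 So there is an exact sequence
$0\rarrow R^s\rarrow F\rarrow F'\rarrow0$ with $F'$ flat of rank at most
$r-s$ and $F'=\mathfrak mF'$.
 If $R$ is Artinian, then $F'=0$, and the $s$~components of
$u\in E^s$ generate a carrier.

 Otherwise, choose $f\in\mathfrak m$ with $R/fR$ Artinian.
 The kernel and cokernel of $f\colon R\rarrow R$ have finite length, so
tensoring with $F'$ kills them.
 Hence $F'$ is a flat module over the Artinian ring $R[f^{-1}]$.
 Apply the Artinian case to the local factors of this ring and clear
denominators.
 We get a submodule $L'\subset E$ with $r-s$ generators such that
$u$~vanishes in $(E/L')\ot F'$.
 The image of~$u$ in $(E/L')\ot F$ then lies in $(E/L')^s$.
 It remains to adjoin lifts of its $s$~components to~$L'$.
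\end{proof}

 The next lemma is Forster's argument~\cite{Fo}, stopped at
dimension~$e$.

\begin{lem} \label{forster-lem}
 Let $\cE$ be a coherent sheaf and $m,e\ge0$ integers.
 Assume that $\mu_x(\cE)+\dim x\le m+e$ for all $x\in\Supp\cE$ with\/
$\dim x\ge e$.
 Then there is a morphism $\bigoplus_{i=1}^m\cA^{-t_i}\rarrow\cE$ which
is surjective at all points of dimension at least~$e$.
\end{lem}

\begin{proof}
 We construct the components one at a time, so that the cokernel $\cQ$
of the first~$i$ of them satisfies the assumption with $m-i$ in place
of~$m$.
 For $i=m$, this means that $\Supp\cQ$ has no points of dimension at
least~$e$.

 Let $i<m$.
 Consider the points $x\in\Supp\cQ$ with $\dim x\ge e$ and
$\mu_x(\cQ)+\dim x=m-i+e$.
 Each of them is a generic point of the closed set
$\{y\mid\mu_y(\cQ)\ge\mu_x(\cQ)\}$, so there are finitely many.
 It suffices to find a morphism $\cA^{-t}\rarrow\cE$ with nonzero image
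in $\cQ(x)$ at each of these points.

 They lie in an affine open subscheme $X_f$, where $f$~is a section of
a positive power of~$\cA$.
 Number them $x_1,x_2,\dots$ so that no point lies in the closure of
an earlier one.
 Suppose that $s\in\cE(X_f)$ is nonzero in $\cQ(x_1),\dots,\cQ(x_{l-1})$
and zero in $\cQ(x_l)$.
 Replace it by $s+gs'$, where $s'$~is nonzero in $\cQ(x_l)$ and
the function~$g$ vanishes at $x_1,\dots,x_{l-1}$ but not at~$x_l$.
 In the end, multiply the section by a power of~$f$ to extend it to~$X$.
\end{proof}

\begin{prop} \label{carrier-prop}
 Assume that\/ $\dim X\le d$ and that the flat sheaf $\cF$ has rank at
most~$r$, where $r\ge1$.
 Then any section $u\in\Gamma(X,\cE\ot\cF)$ has a carrier $\cL$ such that
$$
 \mu_x(\cL)+\dim x\le b(r,d) \quad\text{for all $x\in X$.}
$$
\end{prop}

\begin{proof}
 First we construct a carrier $\cE'$ with $\mu_x(\cE')\le r$ whenever
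$\dim x\ge d-1$.
 Replace $\cE$ by a carrier for which the sum of the lengths of
the stalks at the generic points of $X$ is minimal.
 Then all carriers have the same generic stalks as~$\cE$.

 Let $x$~be a point with $\dim\cO_{X,x}\le1$.
 Lemma~\ref{local-lem} provides a submodule $L_x\subset\cE_x$ with
$r$~generators carrying the germ of~$u$.
 The morphism $i\colon\Spec\cO_{X,x}\rarrow X$ is affine, as $X$ is
separated.
 Put
$$
 \cL^{(x)}=\ker\bigl(\cE\rarrow i_*(\cE_x/L_x)\bigr).
$$
 The stalk of this subsheaf at~$x$ is~$L_x$.
 It carries~$u$, because $(\cE/\cL^{(x)})\ot\cF$ embeds into
$i_*((\cE_x/L_x)\ot\cF_x)$.
 Taking $x$~generic, we see that $\mu_x(\cE)\le r$ at all generic points.

 So the closed set $\{x\mid\mu_x(\cE)>r\}$ has dimension at most $d-1$.
 It contains finitely many points $x_1,\dots,x_l$ of dimension $d-1$, and
their local rings are one-dimensional.
 The modules $\cE_{x_i}/L_{x_i}$ vanish at the minimal primes, so they
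have finite length.
 Hence $\cL^{(x_i)}$ agrees with $\cE$ outside the closure of~$x_i$.
 This closure contains no other point of dimension at least $d-1$.
 So $\cE'=\cE\cap\bigcap_i\cL^{(x_i)}$ has the required property.

 If $d\le1$, take $\cL=\cE'$.
 For $d\ge2$, we use induction.
 Lemma~\ref{forster-lem}, with $m=r+1$ and $e=d-1$, gives a subsheaf
$\cL_0\subset\cE'$ with $\mu_x(\cL_0)\le r+1$ everywhere, such that
$\cE'/\cL_0$ is a coherent sheaf on a closed subscheme $Z$ of dimension
at most $d-2$.
 Apply the induction assumption on $Z$ to the image of~$u$ in
$(\cE'/\cL_0)\ot\cF|_Z$.
 Let $\cL\subset\cE'$ be the preimage of the resulting carrier.
 Then $\cL$ carries~$u$.
 For $x\in Z$, we have
$$
 \mu_x(\cL)+\dim x\le(r+1)+b(r,d-2)=b(r,d).
$$
 For $x\notin Z$, we have $\cL_x=(\cL_0)_x=\cE'_x$.
 So $\mu_x(\cL)\le r+1$, and $\mu_x(\cL)\le r$ if $\dim x\ge d-1$.
 In both cases, $\mu_x(\cL)+\dim x\le r+d\le b(r,d)$.
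\end{proof}

\section{Directed Colimits of Vector Bundles of Fixed Rank}
\label{rank-secn}

 We keep the assumptions on $X$ and $\cA$ from
Section~\ref{carriers-secn}.
 Two more lemmas are needed in the nonaffine case.

\begin{lem} \label{lifting-lem}
 Let $\cL$ be a coherent sheaf, $\cF$ a flat sheaf, and
$u\in\Gamma(X,\cL\ot\cF)$.
 Then there is an epimorphism $\cW\rarrow\cL$ from a vector bundle such
that $u$~lifts to\/ $\Gamma(X,\cW\ot\cF)$.
\end{lem}

\begin{proof}
 Replacing $\cA$ by a power, choose $f_1,\dots,f_n\in\Gamma(X,\cA)$ such
that the $U_\alpha=X_{f_\alpha}$ form an affine covering.
 For $t\ge1$, let $\cK_t^\bullet$ be the truncated Koszul complex on
$f_1^t,\dots,f_n^t$, with $\cK_t^p=\bigoplus_{|I|=p+1}\cA^{t(p+1)}$ for
$0\le p\le n-1$.
 The complex $0\rarrow\cO_X\rarrow\cK_t^\bullet$ is locally split exact.
 For any sheaf $\cM$, we have the standard identification
$$
 \varinjlim\nolimits_t\Gamma(X,\cK_t^\bullet\ot\cM)=
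 \Gamma(X,\vC^\bullet(\cM)).
$$

 Choose a resolution $\cW_\bullet\rarrow\cL$ by vector bundles, and let
$\cQ_t^\bullet$ be the total complex of $\cK_t^\bullet\ot\cW_\bullet$.
 This is a bounded above complex of vector bundles, and
$\cQ_t^\bullet\rarrow\cK_t^\bullet\ot\cL$ is a quasi-isomorphism.
 So the sheaf of cocycles $Z^0(\cQ_t^\bullet)$ is a vector bundle mapping
onto $Z^0(\cK_t^\bullet\ot\cL)=\cL$.

 The complex $\varinjlim_t\Gamma(X,\cQ_t^\bullet\ot\cF)$ is the total
complex of $\Gamma(X,\vC^\bullet(\cW_\bullet\ot\cF))$.
 It maps quasi-isomorphically to $\Gamma(X,\vC^\bullet(\cL\ot\cF))$,
since $\cF$ is flat and the $U_I$ are affine and finite in number.
 The latter complex has no coboundaries in degree~$0$.
 So, for some~$t$, the section~$u$ is the image of a cocycle in
$\Gamma(X,\cQ_t^0\ot\cF)$.
 By flatness, this cocycle is a section of $Z^0(\cQ_t^\bullet)\ot\cF$.
 Put $\cW=Z^0(\cQ_t^\bullet)$.
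\end{proof}

 The following is the general position argument of Serre~\cite{Ser} and
Eisenbud--Evans~\cite{EiEv}.

\begin{lem} \label{serre-lem}
 Assume that $X$ is a scheme over an infinite field~$k$.
 Let $\cW\rarrow\cL$ be an epimorphism from a vector bundle of rank~$w$,
where $w>\mu_x(\cL)+\dim x$ for all $x\in X$.
 Then it factorizes through a quotient bundle of $\cW$ of rank $w-1$.
\end{lem}

\begin{proof}
 After a twist, we can assume that the kernel is generated by
a finite-dimensional $k$-vector space of global sections.
 For a subspace $V$ of this space, let $\rho_V(x)$ be the rank of
$V\ot_k\kappa(x)\rarrow\cW(x)$.
 Call $V$ \emph{good} if $\rho_V(x)\ge\min(\dim V,\,\dim x+1)$ for
all~$x$.
 The whole space is good by assumption.

 Let $V$ be good, of dimension $m\ge2$.
 A point~$x$ with $\rho_V(x)=\dim x+1<m$ is a generic point of the closed
set $\{y\mid\rho_V(y)\le\rho_V(x)\}$.
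 So there are finitely many such points.
 At each of them, the kernel of $V\ot_k\kappa(x)\rarrow\cW(x)$ is nonzero,
and the linear forms on $V$ vanishing on it form a proper subspace
of~$V^*$.
 As $k$~is infinite, there is a hyperplane $H\subset V$ with
$\rho_H=\rho_V$ at all these points.
 At any other point, $\rho_V(x)\ge\min(m,\,\dim x+2)$ and
$\rho_H(x)\ge\rho_V(x)-1$.
 So $H$ is good.

 By induction, there is a good line.
 It spans a line subbundle of $\cW$ contained in the kernel.
\end{proof}

 Now we can prove our second main result.

\begin{thm} \label{rank-thm}
 Let $r\ge1$ and $d\ge0$, and put $b=r+d+(r-1)\lfloor d/2\rfloor$. \par
\textup{(a)} Let $R$ be a Noetherian ring of dimension at most~$d$.
 Then every flat $R$-module of rank at most~$r$ is a directed colimit of
copies of~$R^b$. \par
\textup{(b)} Let $X$ be a Noetherian scheme of dimension at most~$d$ over
an infinite field, admitting an ample line bundle.
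 Then every flat quasi-coherent sheaf of rank at most~$r$ on $X$ is
a directed colimit of vector bundles of rank~$b$.
\end{thm}

\begin{proof}
 By Lemma~\ref{colimit-lem}, it suffices to factorize a morphism
$u\colon\cN\rarrow\cF$ from a coherent sheaf to the given flat sheaf
through a vector bundle of rank~$b$, which has to be trivial in
part~(a).
 As $\cF$ is flat, $\mathcal Hom(\cN,\cF)=\cN^\vee\ot\cF$, where
$\cN^\vee=\mathcal Hom(\cN,\cO_X)$.
 Let $\cL\subset\cN^\vee$ be the carrier of~$u$ provided by
Proposition~\ref{carrier-prop}.

 We claim that there is an epimorphism $\cW\rarrow\cL$ from a vector
bundle of rank~$b$ such that $u$~lifts to a section of $\cW\ot\cF$.
 In part~(a), Lemma~\ref{forster-lem} with $e=0$ gives an epimorphism
$\cO_X^b\rarrow\cL$, and sections lift because $X=\Spec R$ is affine.
 In part~(b), start with the bundle from Lemma~\ref{lifting-lem}.
 Add a summand mapping to zero, so that the rank becomes constant and at
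least~$b$.
 Then reduce the rank to~$b$ by Lemma~\ref{serre-lem}, replacing the lift
of~$u$ by its image at each step.

 The morphism $\cW\rarrow\cN^\vee$ corresponds to a morphism
$\cN\rarrow\cW^\vee$.
 The lift of~$u$ is a morphism $\cW^\vee\rarrow\cF$.
 Their composition is~$u$.
\end{proof}

 Conversely, a directed colimit of vector bundles of rank~$b$ has rank at
most~$b$.
 So, in both settings, the flat sheaves of finite rank are exactly
the directed colimits of vector bundles of bounded rank.

\section{Lower Bounds for the Rank}
\label{lower-secn}

 A finitely generated module which is a directed colimit of copies of
$R^m$ has $m$~generators.
 Swan's examples~\cite[Theorem~4]{Sw} provide projective modules of
rank~$r$ over Noetherian rings of dimension~$d$ which need $r+d$
generators.
 So Theorem~\ref{rank-thm}(a) is optimal when $r=1$ or $d\le1$.
 For $d=2$, we have $b(r,2)=2r+1$, and the coefficient of~$r$ cannot be
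lowered.

\begin{thm} \label{lower-thm}
 Let $k$~be an infinite field and $r\ge1$.
 There is a two-dimensional $k$-algebra $R$ of finite type and a flat
$R$-module $F$ of rank~$r$ which is not a directed colimit of free
modules of rank less than\/~$2r$.
\end{thm}

\begin{proof}
 Let $S=k[s,t]$, with the field of fractions~$K$.
 Choose distinct elements $c_1,c_2,\ldots\in k$, and put
$f_{2i-1}=s-c_i$ and $f_{2i}=t-c_i$.
 Denote by $\eta_i$ the generic point of the line $f_i=0$, and by $p_i$
the point $f_i=f_{i+1}=0$.
 No other $f_j$ vanishes at~$p_i$.
 The $S$-module $L=\bigcup_l(f_1\dotsm f_l)^{-1}S\subset K$ has free
stalks of rank~$1$.
 Define an $S$-linear map
$$
 \tau\colon L\rarrow K/L, \qquad
 \tau(v)=\sum\nolimits_{i\ge1}\frac v{f_if_{i+1}}.
$$
 If $v\in(f_1\dotsm f_l)^{-1}S$, then the terms with $i>l$ belong to~$L$.
 So the sum is finite, and $\tau(S)=0$.

 Let $V$ be the vector space whose basis consists of the entries of
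a generic $r\times r$ matrix~$\varepsilon$.
 Put $R=S\oplus(V\ot_kS)$, with $V^2=0$, and
$$
 F=\{\,v+w\mid v\in L^r,\ w\in V\ot_kK^r,\
 w\equiv\tau(\varepsilon v)\bmod V\ot_kL^r\,\}
 \subset(K\ot_SR)^r.
$$
 This is an $R$-submodule with $VF=V\ot_kL^r$ and $F/VF=L^r$.
 By the flatness criterion for a nilpotent ideal, $F$ is flat of rank~$r$.
 It contains~$R^r$.

 Suppose that $F$ is a directed colimit of free modules of rank less
than~$2r$.
 Then there is a map $\xi\colon R^m\rarrow F$ with $m<2r$ whose image
contains $R^r$ and, modulo $V$, contains $f_1^{-1}S^r$.
 Choose $\lambda\colon R^r\rarrow R^m$ such that $\xi\lambda$ is
the inclusion.
 Write $\xi=\xi_0+\xi_1$ and $\lambda=\lambda_0+\lambda_1$, according to
the degree in~$V$.
 Then $\xi_0$ is a map $S^m\rarrow L^r$, and we have equations of
matrices
\begin{equation} \label{matrix-eqn}
 \xi_0\lambda_0=1, \qquad \xi_1\lambda_0+\xi_0\lambda_1=0.
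\end{equation}

 We claim that, on the fibers at each point~$p_i$, either $\xi_0$ is
surjective or $\lambda_0$ is injective.
 Put $f=f_if_{i+1}$, so that $L_{p_i}=f^{-1}S_{p_i}$.
 Let $\theta$ be the sum of those fractions $1/(f_jf_{j+1})$ that have
a pole at~$p_i$, that is, those with $|j-i|\le1$.
 The function $f\theta$ is regular at~$p_i$, with the value~$1$.
 The localization of~$\tau$ at~$p_i$ is the multiplication by~$\theta$.
 Hence $\xi_1=\theta\varepsilon\xi_0+\zeta$, where $\zeta$~has entries in
$V\ot_kL_{p_i}$.
 Substituting into~\eqref{matrix-eqn}, multiplying by~$f$, and evaluating
at~$p_i$, we get
$$
 \varepsilon+(f\zeta)(p_i)\,\lambda_0(p_i)+
 (f\xi_0)(p_i)\,\lambda_1(p_i)=0.
$$
 If the claim failed, there would be a nonzero row vector~$y$ with
$y\cdot(f\xi_0)(p_i)=0$ and a nonzero column vector~$z$ with
$\lambda_0(p_i)z=0$.
 Then $y\varepsilon z=0$ in $V$, which is impossible for the generic
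matrix.

 The map $\xi_0$ is surjective at~$\eta_1$.
 It is not surjective at~$\eta_i$ for large~$i$, because its entries have
poles along finitely many lines only.
 Choose~$i$ such that $\xi_0$ is surjective at~$\eta_i$ but not
at~$\eta_{i+1}$.
 By Nakayama's lemma, it is not surjective on the fibers at~$p_i$.
 So $\lambda_0$ is injective on the fibers at~$p_i$, and therefore also
at~$\eta_i$.
 But the composition $\xi_0\lambda_0$ is the inclusion $S^r\rarrow L^r$,
which is zero on the fibers at~$\eta_i$.
 Thus $\kappa(\eta_i)^m$ has an $r$-dimensional subspace contained in
the kernel of a surjection onto an $r$-dimensional space.
 Hence $m\ge2r$, a contradiction.
\end{proof}

\section{Cotorsion Periodicity Implies Semi-Separatedness}
\label{periodicity-secn}

 In this section, $X$ is a quasi-compact quasi-separated scheme, and
$\Ext_X$ denotes the Ext groups in $X\qcoh$.
 A sheaf $\cC$ is \emph{cotorsion} if $\Ext^1_X(\cF,\cC)=0$ for all flat
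sheaves~$\cF$.
 Cotorsion sheaves form an exact subcategory $X\qcoh^\ct$.
 A sheaf $\cM$ is \emph{cotorsion-periodic} if there is an exact sequence
$0\rarrow\cM\rarrow\cC\rarrow\cM\rarrow0$ with $\cC$ cotorsion.

\begin{prop} \label{nonhereditary-prop}
 If $X$ is not semi-separated, then there is an exact sequence
$0\rarrow\cC'\rarrow\cC\rarrow\cZ\rarrow0$ with $\cC'$ and $\cC$
cotorsion and\/ $\Ext^1_X(\cO_X,\cZ)\ne0$.
\end{prop}

\begin{proof}
 Choose an affine open subscheme $U=\Spec A$ for which
$j\colon U\rarrow X$ is not affine.
 Put $\cB=j_*\cO_U$ and $Y=\Spec_X\cB$.
 Then $U$ is an open subscheme of $Y$, and $U\ne Y$.
 The equality $\Gamma(Y,\cO_Y)=A$ defines a retraction $Y\rarrow U$.
 Let $\mathfrak p\in U$ be the image of a point of $Y\setminus U$, and let
$\kappa$ be the residue field of~$\mathfrak p$.

 The fiber $Y_\kappa=\Spec_X(\cB\ot_A\kappa)$ has at least two points.
 Its intersection with $U$ is the open subscheme $\Spec\kappa$.
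 This point is also closed, being a rational point of a scheme
over~$\kappa$.
 So there is a nonzero idempotent in $\Gamma(X,\cB\ot_A\kappa)$ vanishing
on~$U$.
 It is a nonzero global section of
$$
 \cT=\ker(\cB\ot_A\kappa\rarrow j_*\kappa).
$$

 Put $\mathfrak m=\mathfrak pA_{\mathfrak p}$, and choose an exact
sequence $0\rarrow K\rarrow P\rarrow\mathfrak m\rarrow0$ with $P$ a free
$A_{\mathfrak p}$-module.
 The functor $j_*$ preserves directed colimits, so $j_*L=\cB\ot_AL$ for
every flat $A$-module~$L$.
 Hence $\cB\ot_A\kappa=\coker(j_*P\to j_*A_{\mathfrak p})$.
 On the other hand,
$j_*\mathfrak m=\ker(j_*A_{\mathfrak p}\to j_*\kappa)$.
 Therefore
$$
 \cT=\coker(j_*P\to j_*\mathfrak m)\subset R^1j_*K.
$$

 Write $L^+=\Hom_{\mathbb Z}(L,\mathbb Q/\mathbb Z)$.
 The functor $L\longmapsto L^{++}$ is exact, its values are cotorsion
modules, and $L\rarrow L^{++}$ is a pure
monomorphism~\cite[Chapter~2]{GT}.
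 A pure monomorphism is a directed colimit of split ones, and $R^1j_*$
preserves directed colimits.
 So $R^1j_*K\rarrow R^1j_*K^{++}$ is injective.
 Thus $\cT$ embeds into
$\cT'=\coker(j_*P^{++}\to j_*\mathfrak m^{++})$, and
$\Gamma(X,\cT')\ne0$.

 Put $\cC'=j_*K^{++}$, \ $\cC=j_*P^{++}$, and $\cZ=\cC/\cC'$.
 By adjunction, an extension of any sheaf by $j_*L$ splits as soon as it
splits over~$U$.
 So $\cC'$ and $\cC$ are cotorsion.
 In the exact sequence
$0\rarrow\cZ\rarrow j_*\mathfrak m^{++}\rarrow\cT'\rarrow0$, the first map
is surjective on global sections, because $P^{++}\rarrow\mathfrak m^{++}$
is surjective.
 Hence $\Gamma(X,\cT')$ embeds into $\Ext^1_X(\cO_X,\cZ)$.
\end{proof}

 Products in $X\qcoh$ need not be exact, so we pass from this sequence to
a periodic sheaf by the Eklof--Trlifaj construction~\cite{ET},
\cite[Section~5]{Sto}.
 It says the following.
 Given a set $\mathsf S$ of objects in a Grothendieck category, every
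object embeds into an object right $\Ext^1$-orthogonal to $\mathsf S$,
with the cokernel filtered by objects of~$\mathsf S$.
 We also use the fact that there is a \emph{set} $\mathsf F$ of flat
sheaves whose right $\Ext^1$-orthogonal class is
$X\qcoh^\ct$ \cite[Section~4]{EE}.

\begin{lem} \label{periodic-lem}
 Assume that all cotorsion-periodic sheaves on $X$ are cotorsion.
 Then, in any exact sequence $0\rarrow\cC'\rarrow\cC\rarrow\cZ\rarrow0$
with $\cC'$ and $\cC$ cotorsion, the sheaf $\cZ$ is cotorsion.
\end{lem}

\begin{proof}
 Consider the Grothendieck category of sheaves with an endomorphism
$\partial$ such that $\partial^2=0$.
 Call its object acyclic if $\ker\partial=\operatorname{im}\partial$.
 The forgetful functor to $X\qcoh$ has an exact left adjoint
$\cF\longmapsto\cF[\partial]=\cF\oplus\partial\cF$.
 So $\Ext^1(\cF[\partial],\cB)=\Ext^1_X(\cF,\cB)$.

 The given sequence makes $\cB=\cC'\oplus\cC\oplus\cZ$ an acyclic object,
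with the sheaf of cocycles $\cM=\cC'\oplus\cZ$.
 There is an exact sequence $0\rarrow\cB\rarrow\cB'\rarrow\cQ\rarrow0$ in
which the underlying sheaf of $\cB'$ is cotorsion and $\cQ$ is filtered
by objects $\cF[\partial]$ with $\cF\in\mathsf F$.
 By transfinite induction, $\cQ$ is acyclic with a flat sheaf of cocycles.
 So $\cB'$ is acyclic, and its sheaf of cocycles $\cM'$ contains $\cM$
with a flat quotient.
 The sheaf $\cM'$ is cotorsion-periodic, hence cotorsion.

 We have obtained a morphism of short exact sequences from
$\cC'\rarrow\cC\rarrow\cZ$ to $\cM'\rarrow\cB'\rarrow\cM'$.
 Its component $\cC'\rarrow\cM'$ is a split monomorphism.
 Indeed, the projection $\cM\rarrow\cC'$ extends to $\cM'$, as
$\Ext^1_X(\cM'/\cM,\cC')=0$.
 For a flat sheaf $\cF$, both maps
$$
 \Ext^1_X(\cF,\cZ)\rarrow\Ext^2_X(\cF,\cC')\rarrow\Ext^2_X(\cF,\cM')
$$
are therefore injective.
 Their composition factorizes through $\Ext^1_X(\cF,\cM')=0$.
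 So $\Ext^1_X(\cF,\cZ)=0$.
\end{proof}

\begin{thm} \label{periodicity-thm}
 For a quasi-compact quasi-separated scheme $X$, the following conditions
are equivalent:
\begin{enumerate}
\item $X$ is semi-separated;
\item the functor\/ $\sD(X\qcoh^\ct)\rarrow\sD(X\qcoh)$ is an equivalence
of unbounded derived categories;
\item every acyclic complex of cotorsion sheaves on $X$ has cotorsion
sheaves of cocycles;
\item every cotorsion-periodic sheaf on $X$ is cotorsion;
\item the cokernel of every monomorphism of cotorsion sheaves on $X$ is
cotorsion.
\end{enumerate}
\end{thm}

\begin{proof}
 (1)\,$\Longrightarrow$\,(2) is~\cite[Corollary~10.7]{PS}.

 (2)\,$\Longrightarrow$\,(3)
 Such a complex vanishes in $\sD(X\qcoh)$, hence in $\sD(X\qcoh^\ct)$.
 The exact category $X\qcoh^\ct$ is idempotent-complete, so its acyclic
complexes form a thick subcategory of the homotopy
category~\cite[Section~10]{Bueh}.
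 Thus the complex is acyclic in $X\qcoh^\ct$.

 (3)\,$\Longrightarrow$\,(4) Splice copies of the periodic sequence.

 (4)\,$\Longrightarrow$\,(5) is Lemma~\ref{periodic-lem}, and
(5)\,$\Longrightarrow$\,(1) is Proposition~\ref{nonhereditary-prop}.
\end{proof}

\begin{rem}
 Proposition~\ref{nonhereditary-prop} also shows that \v Cech cohomology
detects semi-separatedness.
 Let $\mathfrak U$ be any finite affine open covering of a quasi-separated
scheme $X$ that is not semi-separated.
 Then the subscheme $U$ in the proof can be chosen from~$\mathfrak U$.
 The \v Cech complex of $\cC'=j_*K^{++}$ is the \v Cech complex of
$K^{++}$ for a covering of $U$ having $U$ as a member.
 So $\check H^2(\mathfrak U,\cC')=0$.
 But $H^1(X,\cC)=0$, so $H^2(X,\cC')$ contains $H^1(X,\cZ)\ne0$.
 Thus an affine covering computes $H^2$ of all quasi-coherent sheaves only
when $X$ is semi-separated.
\end{rem}

\end{document}
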